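\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{eg}[thm]{Example}
\newtheorem{step}{Step}

\newcommand{\1}{\mathbf 1}
\newcommand{\R}{\mathbb R}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\m}{\mathbf m}
\newcommand{\gap}{\mathbf g}
\newcommand{\vep}{\varepsilon}
\newcommand{\pid}{\pi_{\rm diag}}
\newcommand{\tmix}{\mathbf t_{\rm mix}}
\newcommand{\Ent}{{\sf Ent}}
\newcommand{\Div}{{\sf Div}}
\newcommand{\Xn}{X^{(n)}}
\newcommand{\PS}{\mathscr P(S)}
\newcommand{\MS}{\mathscr M_f(S)}
\DeclareMathOperator{\Var}{Var}
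\DeclareMathOperator{\tr}{tr}

\title{\bf Necessary and sufficient conditions for the Fleming-Viot limit of finite voter models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the empirical measures of multi-type voter models with mutation on finite sets converge to Fleming-Viot processes if and only if the meeting time of two stationary voting chains is asymptotically exponential. The voting kernels are arbitrary; no reversibility, symmetry or mixing is assumed. We also give necessary and sufficient conditions for this convergence to hold in the weak atomic topology, and for the entropy processes to converge. These results sharpen theorems of Chen and Cox (2016) and determine when the entropy of opinions considered by Aldous (2013) has its mean-field limit.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

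On a complete graph the voter model is the Moran process, whose type frequencies are approximated by the Wright-Fisher diffusion or, when there are many types, by a Fleming-Viot process \cite{EK:MP,EK:93}. Since the work of Cox \cite{Cox} on discrete tori, the same limits have been found on many spatial structures that bear little resemblance to complete graphs. Chen, Choi and Cox \cite{CCC} gave general sufficient conditions for two types. Chen and Cox \cite{CC} extended them to a compact type space with mutation, and strengthened the mode of convergence so that it controls the atoms. The purpose of this paper is to find the exact conditions under which these limit theorems hold.

The model is specified by an irreducible transition kernel $q$ on a finite set $E$ with $N=\#E\geq2$, a compact metric space $S$ of types, and a finite measure $\mu$ on $S$. The site $x$ copies the type of the site $y$ at rate $q(x,y)$, and mutates to a type in $d\sigma$ at rate $\mu(d\sigma)$. We allow $q(x,x)>0$, so that arbitrary voting rates are covered after a constant time change. If $\pi$ is the stationary distribution of $q$, the empirical measure of a configuration $\xi\in S^E$ is
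\[
\m(\xi)=\sum_{x\in E}\pi(x)\delta_{\xi(x)}\in\PS .
\]
For a sequence of $(E_n,q^{(n)},\mu_n)$-voter models and time scales $\gamma_n>0$, we ask whether
\begin{equation}\label{eq:Xn}
\Xn_t=\m\big(\xi^{(n)}_{\gamma_nt}\big),\qquad t\geq0,
\end{equation}
converges to a Fleming-Viot process.

Let $M$ be the first meeting time of two independent stationary rate-$1$ $q$-chains. Theorem~4.1 of \cite{CC} takes $\gamma_n=\E^{(n)}[M]$ and assumes that $\gamma_n\mu_n$ and $\Xn_0$ converge. It gives a positive answer if $\pid^{(n)}=\sum_x\pi^{(n)}(x)^2\to0$ and either
\begin{equation}\label{eq:old}
\frac{\tmix^{(n)}}{\gamma_n}\to0,\qquad\mbox{or the kernels are reversible and}\quad\frac{\log(e\vee\gamma_n\pi^{(n)}_{\max})}{\gap_n\gamma_n}\to0 .
\end{equation}
Here $\tmix$ is the mixing time and $\gap$ is the spectral gap. For two types with i.i.d.\ initial opinions, \cite{CCC} contains two further results. Convergence of the second moments of the densities is equivalent to asymptotic exponentiality of $M$, while convergence of the processes is equivalent to a ``mean-field condition'' which involves four chains. On the dual side, Oliveira \cite{O:MF} obtained the mean-field law of the full coalescence time under hypotheses on the mixing time. For transitive reversible chains, Hermon \cite{H} showed that $\gap_n\gamma_n\to\infty$ is enough for that law, as Aldous and Fill had conjectured. See \cite{HLYZ} for the earlier stages of coalescence and \cite{ACHQ} for random directed graphs.

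Our first main result, Theorem~\ref{thm:1}, shows that the second moments already decide everything. For arbitrary kernels and arbitrary time scales, \eqref{eq:Xn} converges to a Fleming-Viot process for all convergent initial conditions and mutation measures if and only if
\begin{equation}\label{eq:exp}
\lim_{n\to\infty}\P^{(n)}(M>\gamma_nt)=e^{-t}\qquad\mbox{for all }t>0 .
\end{equation}
In particular, the four-chain condition of \cite{CCC} reduces to a condition on two chains. It also follows that $\gap_n\gamma_n\to\infty$ is sufficient when $\gamma_n=\E^{(n)}[M]$ (Corollary~\ref{cor:gap}). Thus the logarithm in \eqref{eq:old}, the reversibility, and the hypothesis on $\pid^{(n)}$ can all be dropped.

The proof rests on a converse to a classical principle. Rapid mixing makes hitting times of small sets almost exponential \cite{A:82,AB}. We show that an almost exponential \emph{meeting} time forces the chain to mix in an averaged sense (Theorem~\ref{thm:mix}):
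\[
\sup_{|f|\leq1}\Var_\pi(q_{\gamma t}f)\leq \frac{C}{\sqrt t}\Big(\sup_{0\leq s\leq1}\big|\P(M>\gamma s)-e^{-s}\big|\Big)^{1/12},\qquad 0<t\leq1,
\]
where $(q_t)$ is the semigroup and $C$ is universal. For reversible chains, \eqref{eq:exp} is easy to exploit, because $\P(M>2t)-\P(M>t)^2$ is the variance of the probability to meet by time $t$, viewed as a function of the starting pair. In general it is only the covariance of two such functions, one for the chain and one for its time reversal. We use the fact that both functions are positive semidefinite kernels. The exponential law says that their product, after normalization, has trace close to one. A slowly relaxing function would be a second approximate eigenvector of both kernels, and would raise the trace to two.

The second main result concerns the weak atomic topology of Ethier and Kurtz \cite{EK:AT}, in which the sizes and locations of atoms converge. Theorem~5.1 of \cite{CC} obtains convergence in this topology under a uniform condition on the mutation measures. Theorem~\ref{thm:2} below shows that, given \eqref{eq:exp}, such convergence holds if and only if the single sequence $\Xn_0+\gamma_n\mu_n$ converges in the weak atomic topology.

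Finally we turn to the question of Aldous \cite[Section~5.6]{A:FMIE} that motivated \cite{CC}. Let $\mathfrak a_1(\lambda)\geq\mathfrak a_2(\lambda)\geq\cdots$ be the atom sizes of a measure $\lambda$, and put
\[
\Div(\lambda)=\sum_i\mathfrak a_i(\lambda)^2,\qquad \Ent(\lambda)=-\sum_i\mathfrak a_i(\lambda)\log\mathfrak a_i(\lambda).
\]
Suppose that there is no mutation and that the initial types are distinct. The diversity processes then converge under \eqref{eq:exp} alone. For the entropy, \cite[Theorem~5.2]{CC} assumes that the full system of coalescing chains comes down from infinity in the mean-field manner. Our third main result, Theorem~\ref{thm:3}, replaces this by a necessary and sufficient condition on two chains. The condition is uniform integrability of $\log Z_{\gamma_nt}$, where $Z_t$ is the probability of $\{M\leq t\}$ given the path of one of the chains. It holds whenever
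\[
\gap_n\gamma_n\gg(\log\log N_n)^2 ,
\]
and this order cannot be lowered (Corollary~\ref{cor:ent} and Example~\ref{eg:hub}). For comparison, Kanade, Mallmann-Trenn and Sauerwald \cite{KMS} showed for discrete-time walks on graphs that $(\log N)^2$ is the threshold, for the ratio of the meeting time to the mixing time, above which full coalescence is as fast as meeting. We do not characterize convergence of the number of surviving types, which can diverge even when the entropy converges.

\paragraph{Organization of the paper} Section~\ref{sec:dyn} introduces the meeting kernels and states three estimates that come from duality. In Section~\ref{sec:mix} we compare exponentiality of the meeting time with mixing. Section~\ref{sec:weak} contains the criterion for weak convergence, and Section~\ref{sec:atom} the criteria for weak atomic convergence and for the entropy. The estimates of Section~\ref{sec:dyn} are proved in Section~\ref{sec:dual}.

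\section{Empirical measures and meeting kernels}\label{sec:dyn}

In this section $(E,q,\mu)$ is fixed. The voter model $(\xi_t)$ has generator
\[
L\Phi(\xi)=\sum_{x,y\in E}q(x,y)\big[\Phi(\xi^{x|\xi(y)})-\Phi(\xi)\big]+\sum_{x\in E}\int_S\big[\Phi(\xi^{x|\sigma})-\Phi(\xi)\big]\mu(d\sigma),
\]
where $\xi^{x|\sigma}$ agrees with $\xi$ except that it has type $\sigma$ at $x$. Write $\langle f,\lambda\rangle=\int f\,d\lambda$. Since $\pi q=\pi$,
\begin{equation}\label{eq:lin}
L\langle f,\m(\cdot)\rangle(\xi)=\langle A_\mu f,\m(\xi)\rangle,\qquad A_\mu f(\tau)=\int_S[f(\sigma)-f(\tau)]\mu(d\sigma).
\end{equation}
For functions on $E$ or on $E\times E$, the norms $\|\cdot\|_p$ and the inner product $(\cdot,\cdot)$ are taken with respect to $\pi$ or $\pi\otimes\pi$. The letters $C,c$ denote positive constants, which are universal unless we say otherwise.

Let $W,W'$ be independent stationary chains with semigroup $q_t=e^{t(q-I)}$. We say that they \emph{meet in} an interval if $W_s=W'_s$ for some $s$ in that interval, and $M$ is the first such time in $[0,\infty)$. Put
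\[
F(t)=\P(M\leq t),\quad G(t)=1-F(t),\quad u_t(x,y)=\P(M\leq t\mid W_0=x,W'_0=y).
\]
Then $F(0)=\pid$, and $F(s+t)\leq F(s)+F(t)$ by stationarity. We call $u_t$ the meeting kernel.

Let $\check u_t$ be the meeting kernel of the time reversal $\check q(x,y)=\pi(y)q(y,x)/\pi(x)$. Almost surely the two chains never jump together, and neither jumps at a given time. So the event of meeting in $[0,t]$ is unchanged by reversing time. Hence $q$ and $\check q$ have the same function $F$, and
\begin{equation}\label{eq:rev}
\P(M\leq t\mid W_t=x,W'_t=y)=\check u_t(x,y).
\end{equation}
By the Markov property at time $s$, the probability of meeting in both $[0,s]$ and $[s,s+t]$ is
\begin{equation}\label{eq:cov}
(\check u_s,u_t)=F(s)+F(t)-F(s+t).
\end{equation}
If $(\zeta_t)$ is the voter model without mutation started from i.i.d.\ symmetric signs, then duality gives
\begin{equation}\label{eq:psd}
u_t(x,y)=\E[\zeta_t(x)\zeta_t(y)],\qquad F(t)=\E[\pi(\zeta_t)^2].
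\end{equation}
Consequently the operator $u_tf(x)=\sum_yu_t(x,y)f(y)\pi(y)$ on $L^2(\pi)$ is symmetric and positive semidefinite. The same holds for $\check u_t$.

For a closed interval $I$, define
\[
Z_I=\P(W\mbox{ and }W'\mbox{ meet in }I\mid W),\qquad Z_t=Z_{[0,t]},
\]
so that $\E[Z_t]=F(t)$. The first estimate says that over a short time a chain is much less likely to meet two others than to meet one.

\begin{prop}\label{prop:three}
For all $t\geq0$, we have $\E[Z_t^2]\leq\sqrt6\,F(t)^{3/2}$.
\end{prop}

The next estimate concerns the first two moments of the empirical measure. Put $\vartheta=\mu(S)$ and
\[
\kappa_t(\xi)=e^{-\vartheta t}\m(\xi)+\Big(\int_0^te^{-\vartheta s}ds\Big)\mu .
\]

\begin{prop}\label{prop:mom}
Let $\xi\in S^E$ and $t\geq0$.
\begin{enumerate}
\item[\rm(1)] $\E_\xi[\m(\xi_t)]=\kappa_t(\xi)$.
\item[\rm(2)] For Borel $f:S\to[-1,1]$, we have $\Var_\xi\langle f,\m(\xi_t)\rangle\leq2F(t)$ and
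\[
\big|\Var_\xi\langle f,\m(\xi_t)\rangle-F(t)\Var_{\m(\xi)}(f)\big|\leq2\|\check u_t-F(t)\|_1+8\vartheta tF(t).
\]
\item[\rm(3)] For Borel $f:S^2\to[0,1]$,
\[
\E_\xi\langle f,\m(\xi_t)^{\otimes2}\rangle\geq G(t)\langle f,\kappa_t(\xi)^{\otimes2}\rangle-\|\check u_t-F(t)\|_1 .
\]
\end{enumerate}
\end{prop}

For the last estimate, suppose that $\mu=0$ and that the types in $\xi_0$ are distinct. Let $a_z(t)=\pi\{x:\xi_t(x)=\xi_0(z)\}$ for $z\in E$. Each $a_z$ is a martingale by \eqref{eq:lin}. The expected number of types seen at $k$ independent $\pi$-distributed sites is
\[
\beta_k(t)=\E\sum_{z\in E}\big[1-(1-a_z(t))^k\big].
\]

\begin{prop}\label{prop:types}
In this setting the following hold.
\begin{enumerate}
\item[\rm(1)] For $1\leq m\leq k$, we have $k\,\E[(1-Z_t)^{k-1}]\leq\beta_k(t)\leq m+k\,\E[(1-Z_t)^m]$.
\item[\rm(2)] If $\varphi:[0,1]\to[0,1]$ is nondecreasing and $V=\sum_z\varphi(a_z(t))$, then $\Var(V)\leq\E[V]$.
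\end{enumerate}
\end{prop}

\section{Exponential meeting times and mixing of voting kernels}\label{sec:mix}

The appropriate measure of mixing is the nonincreasing function
\[
\alpha(t)=\sup_{|f|\leq1}\Var_\pi(q_tf).
\]
Unlike the mixing time and the spectral gap, it is insensitive to parts of $E$ that have small stationary mass. The following theorem is the core of the paper. We have not tried to optimize its exponents.

\begin{thm}\label{thm:mix}
Let $(E,q)$ be irreducible, let $\gamma>0$, and put $\eta=\sup_{0\leq s\leq1}|G(\gamma s)-e^{-s}|$. Then
\[
\alpha(\gamma t)\leq C\eta^{1/12}t^{-1/2}\qquad\mbox{for all }0<t\leq1 .
\]
\end{thm}

\begin{proof}
We measure time in units of $\gamma$, writing $F(s),u_s,q_s,W_s$ for $F(\gamma s),u_{\gamma s},q_{\gamma s},W_{\gamma s}$, and so on. Note that $\eta\geq F(0)>0$. Put $r=\eta^{1/6}$. We must show that $\alpha(t)\leq C(r/t)^{1/2}$, and since $\alpha\leq1$ we may assume that $r\leq t/2\leq1/2$. By \eqref{eq:cov}, for $s\leq r$,
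\begin{equation}\label{eq:hyp}
F(s)\leq s+\eta,\qquad(\check u_s,u_s)\leq(1-e^{-s})^2+3\eta\leq s^2+3\eta .
\end{equation}
Let $d_s=u_s\1$ and $\check d_s=\check u_s\1$. Thus $d_s(W_0)=\E[Z_s\mid W_0]$ and $\check d_s(W_s)=\E[Z_s\mid W_s]$.

\begin{step}
We show that $Z_r$ is nearly constant:
\begin{equation}\label{eq:Zconc}
\E[(Z_r-r)^2]\leq Cr^3 .
\end{equation}
Let $m(s)=\E[Z_s^2]$. We have $Z_{2s}\leq Z_{[0,s]}+Z_{[s,2s]}$, and these two terms are conditionally independent given $W_s$. Hence
\[
m(2s)\leq2m(s)+2(\check d_s,d_s).
\]
Represent $u_s$ and $\check u_s$ as in \eqref{eq:psd} by independent random sign functions $\zeta$ and $\check\zeta$. The Cauchy-Schwarz inequality gives
\[
(\check d_s,d_s)=\E\big[\pi(\check\zeta)\pi(\zeta)\,(\check\zeta,\zeta)\big]\leq\E\big[\pi(\check\zeta)^2\pi(\zeta)^2\big]^{1/2}\,\E\big[(\check\zeta,\zeta)^2\big]^{1/2}=F(s)(\check u_s,u_s)^{1/2}.
\]
By \eqref{eq:hyp}, for $s\leq r$ we get $2(\check d_s,d_s)\leq F(s)^2+(\check u_s,u_s)\leq2s^2+6\eta$, and therefore
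\[
\frac{m(2s)}{2s}\leq\frac{m(s)}{s}+s+\frac{3\eta}{s}.
\]
Choose $s_0=2^{-k}r\in(r^4/2,r^4]$ and add these inequalities for $s=s_0,2s_0,\dots,r/2$. Since $\eta=r^6\leq s_0$, Proposition~\ref{prop:three} gives $m(s_0)\leq Cs_0^{3/2}$. Thus
\[
\frac{m(r)}{r}\leq Cs_0^{1/2}+r+\frac{6\eta}{s_0}\leq r+Cr^2 .
\]
Together with $\E[Z_r]=F(r)\geq r-r^2$, this proves \eqref{eq:Zconc}. By conditional Jensen,
\begin{equation}\label{eq:deg}
\|d_r-r\|_2+\|\check d_r-r\|_2\leq Cr^{3/2},\qquad\mbox{and also}\quad\E[Z_r^2]^{1/2}\leq Cr .
\end{equation}
\end{step}

\begin{step}
Fix $f$ with $|f|\leq1$ and $v=\Var_\pi(q_tf)>0$. We construct $g$ with $\pi(g)=0$, $\|g\|_2^2\geq v$ and
\begin{equation}\label{eq:eig}
\|u_rg-rg\|_2+\|\check u_rg-rg\|_2\leq Cr(r/t)^{1/4}.
\end{equation}
Put $f_s=q_sf-\pi(f)$. Then $|f_s|\leq2$, and $\|f_s\|_2^2$ is nonincreasing and at most $1$. The interval $[0,t]$ contains at least $t/(4r)$ nonoverlapping intervals of length $2r$. One of them, say $[s-r,s+r]$, satisfies $\|f_{s-r}\|_2^2-\|f_{s+r}\|_2^2\leq4r/t$. Take $g=f_s$.

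The process $K_b=f_{s+r-b}(W_b)$, $0\leq b\leq2r$, is a martingale with $K_r=g(W_r)$ and $\E[(K_{2r}-K_0)^2]\leq4r/t$. By Doob's inequality, $D=\sup_b|K_b-K_r|$ satisfies $\E[D^2]\leq64r/t$. Define $K'$ and $D'$ from $W'$ in the same way. If $W_b=W'_b$ for some $b\in[0,2r]$, then $K_b=K'_b$, and so
\[
|g(W_r)-g(W'_r)|\leq D+D'.
\]
It follows from this and \eqref{eq:deg} that
\begin{align*}
\|u_rg-d_rg\|_1&\leq\E\big[|g(W_r)-g(W'_r)|;\ W\mbox{ and }W'\mbox{ meet in }[r,2r]\big]\\
&\leq2\,\E[DZ_{[r,2r]}]\leq Cr(r/t)^{1/2}.
\end{align*}
Using \eqref{eq:deg} again, $\|u_rg-rg\|_1\leq Cr(r/t)^{1/2}$. Pointwise, $|u_rg-rg|\leq2d_r+2r\leq4r+2|d_r-r|$. Hence
\[
\|u_rg-rg\|_2^2\leq4r\|u_rg-rg\|_1+2\|d_r-r\|_2\big(4r+2\|d_r-r\|_2\big)\leq Cr^2(r/t)^{1/2}.
\]
By \eqref{eq:rev}, the same argument with $[0,r]$ in place of $[r,2r]$ applies to $\check u_r$. This proves \eqref{eq:eig}.
\end{step}

\begin{step}
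Consider the positive semidefinite operators $A=u_r/r$ and $B=\check u_r/r$. By \eqref{eq:hyp},
\begin{equation}\label{eq:trace}
\tr(AB)=r^{-2}(\check u_r,u_r)\leq1+3r^4\leq\tfrac54 .
\end{equation}
The vectors $e_1=\1$ and $e_2=g/\|g\|_2$ are orthonormal. By \eqref{eq:deg} and \eqref{eq:eig}, for $i=1,2$,
\[
\|Ae_i-e_i\|_2\vee\|Be_i-e_i\|_2\leq\rho:=C(r/t)^{1/4}v^{-1/2}.
\]
Let $\Pi$ be the orthogonal projection onto their span. A product of two positive semidefinite operators has nonnegative trace, so $\tr\big(A(I-\Pi)B(I-\Pi)\big)\geq0$. Expanding,
\[
\tr(AB)\geq\sum_{i=1}^2\big[2(Ae_i,Be_i)-(\Pi Ae_i,\Pi Be_i)\big]\geq2\big[2(1-2\rho-\rho^2)-(1+\rho)^2\big].
\]
The right side equals $2(1-6\rho-3\rho^2)$, which exceeds $5/4$ if $\rho\leq1/20$. So \eqref{eq:trace} forces $\rho>1/20$, that is, $v\leq C(r/t)^{1/2}$.\qedhere
\end{step}
\end{proof}

We next show that a small value of $\alpha$ is all that is needed to make the meeting kernel nearly constant.

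\begin{lem}\label{lem:flat}
For all $s,t,\delta>0$,
\begin{gather}
\|u_{t+\delta}-F(t+\delta)\|_1\leq2F(\delta)+2\alpha(\delta)^{1/2},\label{eq:flat}\\
-F(\delta)-2\alpha(\delta)^{1/2}\leq G(s+\delta+t)-G(s)G(t)\leq2\alpha(\delta)^{1/2}.\label{eq:mult}
\end{gather}
\end{lem}

\begin{proof}
Let $w(x,y)$ be the probability that chains started at $x$ and $y$ meet in $[\delta,\delta+t]$. By \eqref{eq:psd},
\[
w(x,y)-F(t)=\E\big[q_\delta\zeta_t(x)\,q_\delta\zeta_t(y)-\pi(\zeta_t)^2\big].
\]
Since $|\zeta_t|=1$, this gives $\|w-F(t)\|_1\leq2\alpha(\delta)^{1/2}$. Also $u_{t+\delta}\geq w$, so $\|u_{t+\delta}-w\|_1=F(t+\delta)-F(t)\leq F(\delta)$. This proves \eqref{eq:flat}.

The probability of no meeting in $[0,s]\cup[s+\delta,s+\delta+t]$ is $(1-\check u_s,1-w)$, which is within $2\alpha(\delta)^{1/2}$ of $G(s)G(t)$. It also lies between $G(s+\delta+t)$ and $G(s+\delta+t)+F(\delta)$. This proves \eqref{eq:mult}.
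\end{proof}

From now on, quantities attached to the $n$-th kernel in a sequence carry an index $n$.

\begin{lem}\label{lem:helly}
Suppose that $\alpha_n(\gamma_nt)\to0$ for all $t>0$. Then every subsequence has a further subsequence along which $G_n(\gamma_nt)\to e^{-\lambda t}$ for all $t>0$, for some $\lambda\in[0,\infty]$.
\end{lem}

\begin{proof}
By Helly's theorem we may assume that $G_n(\gamma_n\cdot)$ converges pointwise to a nonincreasing function $H$. By \eqref{eq:mult},
\[
H(\delta)-1\leq H(s+\delta+t)-H(s)H(t)\leq0 .
\]
Letting $s,\delta,t\downarrow0$ shows that $H(0+)\leq H(0+)^2$, so $H(0+)\in\{0,1\}$. If $H(0+)=0$, take $\lambda=\infty$. If $H(0+)=1$, then $H$ is continuous on $(0,\infty)$ because $1-H$ is subadditive. Letting $\delta\downarrow0$ then gives $H(s+t)=H(s)H(t)$.
\end{proof}

The last lemma of this section is a standard type of spectral estimate, needed only for the corollaries. We define $\gap$ as the spectral gap of the reversible kernel $(q+\check q)/2$. This is the usual gap if $q$ is reversible. In all cases, $\Var_\pi(q_tf)\leq e^{-2\gap t}\Var_\pi(f)$, and the same inequality holds for the pair $(W,W')$.

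\begin{lem}\label{lem:window}
Let $Y$ be either $W$ or $(W,W')$, and let $\delta\geq1/\gap$. Let $\mathcal B$ be an event determined by the path of $Y$ on $[0,\delta]$. The probability that none of the shifts of $\mathcal B$ to the intervals $[2j\delta,(2j+1)\delta]$, $0\leq j<k$, occurs is at most $e^{-k\P(\mathcal B)/4}$.
\end{lem}

\begin{proof}
Put $p=\P(\mathcal B)$ and $Th(y)=\E_y[h(Y_{2\delta});\mathcal B^c]$. Write $h=b+h_0$ with $b$ constant and $h_0$ of mean zero, and let $h_1(y)=\E_y[h_0(Y_\delta)]$. Then $\|h_1\|_2^2\leq e^{-2}\|h_0\|_2^2$. Using $(b+x)^2\geq b^2/2-x^2$,
\[
\|Th\|_2^2\leq b^2+\|h_1\|_2^2-\E\big[(b+h_1(Y_\delta))^2;\mathcal B\big]\leq(1-p/2)b^2+2\|h_1\|_2^2\leq(1-p/2)\|h\|_2^2 .
\]
The probability in question is $(\1,T^k\1)\leq(1-p/2)^{k/2}$.
\end{proof}

We record two consequences for $\gamma=\E[M]$. Markov's inequality gives $F(2\gamma)\geq1/2$, so by subadditivity
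\begin{equation}\label{eq:Flow}
F(\delta)\geq\delta/(8\gamma)\qquad\mbox{for }0<\delta\leq2\gamma .
\end{equation}
Lemma~\ref{lem:window} with $\mathcal B=\{M\leq\delta\}$, followed by summation over $k$, gives
\begin{equation}\label{eq:Fup}
G(2k\delta)\leq e^{-kF(\delta)/4}\quad\mbox{and}\quad\gamma\leq10\delta/F(\delta)\qquad\mbox{for }\delta\geq1/\gap .
\end{equation}

\section{Weak convergence of empirical measures}\label{sec:weak}

Equip $\PS$ with the Prohorov metric. The $\mu$-Fleming-Viot process is the continuous $\PS$-valued process $X$ such that, for every $f\in C(S)$,
\begin{equation}\label{eq:FV}
\mathcal M^f_t=\langle f,X_t\rangle-\langle f,X_0\rangle-\int_0^t\langle A_\mu f,X_s\rangle ds
\end{equation}
is a martingale with quadratic variation $\int_0^t\Var_{X_s}(f)ds$. Its law is determined by that of $X_0$; see \cite[Section~10.4]{EK:MP} and \cite{EK:93}. By It\^o's formula this is the martingale problem used in \cite{CC}. When $S=\{0,1\}$ and $\mu=0$, the process $X_t(\{1\})$ is the Wright-Fisher diffusion. We write $\Rightarrow$ for convergence in distribution, and path spaces carry Skorokhod's $J_1$-topology.

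\begin{thm}\label{thm:1}
For any irreducible kernels $(E_n,q^{(n)})$ and any $\gamma_n>0$, the following are equivalent.
\begin{enumerate}
\item[\rm(a)] $\P^{(n)}(M>\gamma_nt)\to e^{-t}$ for all $t>0$.
\item[\rm(b)] $\P^{(n)}(M>\gamma_n)\to e^{-1}$, and $\alpha_n(\gamma_nt)\to0$ for all $t>0$.
\item[\rm(c)] Whenever $S$ is a compact metric space, $\gamma_n\mu_n\to\mu$ weakly and $\Xn_0\Rightarrow X_0$, we have $\Xn\Rightarrow X$ in $D(\R_+,\PS)$, where $X$ is the $\mu$-Fleming-Viot process started at $X_0$.
\item[\rm(d)] For $S=\{0,1\}$, $\mu_n=0$ and i.i.d.\ uniform initial types, $\Xn(\{1\})$ converges in distribution in $D(\R_+,\R)$ to the Wright-Fisher diffusion started at $1/2$.
\item[\rm(e)] For all $k\geq2$ and $t>0$, the number of sites occupied at time $\gamma_nt$ by $k$ coalescing chains with independent stationary starting points converges in distribution to the number of blocks of Kingman's $k$-coalescent at time $t$.
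\end{enumerate}
\end{thm}

The main implication is that (a) implies (c). That (d) implies (a) and (e) is already in \cite{CCC}, and we include short arguments for completeness. We prepare for the proof with two lemmas.

\begin{lem}\label{lem:cons}
Under {\rm(a)}, we have $\pi^{(n)}_{\max}\to0$, and for every $t>0$,
\[
\alpha_n(\gamma_nt)\to0\quad\mbox{and}\quad\big\|\check u^{(n)}_{\gamma_nt}-F_n(\gamma_nt)\big\|_1\to0 .
\]
\end{lem}

\begin{proof}
The convergence in (a) is uniform in $t\geq0$, since the functions are monotone and the limit is continuous. So $(\pi^{(n)}_{\max})^2\leq F_n(0)\to0$, and Theorem~\ref{thm:mix} gives $\alpha_n(\gamma_nt)\to0$. The reversed kernels have the same $F_n$, so the theorem applies to them as well. By \eqref{eq:flat} for $\check q^{(n)}$, the upper limit of the norm above is at most $2(1-e^{-\delta})$ for every $\delta\in(0,t)$.
\end{proof}

For $f\in C(S)$, let $\mathcal M^{n,f}$ be defined by \eqref{eq:FV} with $\Xn$ and $\gamma_n\mu_n$ in place of $X$ and $\mu$. It is a martingale by \eqref{eq:lin}. Put $\vartheta_n=\gamma_n\mu_n(S)$.

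\begin{lem}\label{lem:tight}
Assume {\rm(a)} and $\sup_n\vartheta_n<\infty$. Then the laws of $\Xn$ are tight, and every limit point is carried by continuous paths. Moreover, for $|f|\leq1$ and $0<\vep\leq1$,
\begin{equation}\label{eq:qv}
\limsup_{n\to\infty}\sup_{\xi\in S^{E_n}}\Big|\E^{(n)}_\xi\big[(\mathcal M^{n,f}_\vep)^2\big]-\vep\Var_{\m(\xi)}(f)\Big|\leq C\vep^{3/2},
\end{equation}
where $C$ depends only on $\sup_n\vartheta_n$.
\end{lem}

\begin{proof}
Let $|f|\leq1$ and $Y_t=\langle f,\Xn_t\rangle$. Proposition~\ref{prop:mom} (1) and (2) give
\[
\sup_\xi\E^{(n)}_\xi[(Y_\delta-Y_0)^2]\leq2F_n(\gamma_n\delta)+(2\vartheta_n\delta)^2 .
\]
The bound is uniform in $\xi$, so the strong Markov property and (a) verify Aldous's tightness criterion \cite[Theorem~VI.4.5]{JS} for $Y$. As $\PS$ is compact, Jakubowski's criterion \cite[Theorem~II.4.1]{P} gives tightness of $\Xn$. The jumps of $Y$ are at most $2\pi^{(n)}_{\max}\to0$, so the limit points are continuous.

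The integral term in $\mathcal M^{n,f}_\vep$ is bounded by $2\vartheta_n\vep$, and $\Var_\xi(Y_\vep)\leq2F_n(\gamma_n\vep)$. Therefore
\[
\big|\E^{(n)}_\xi[(\mathcal M^{n,f}_\vep)^2]-\Var_\xi(Y_\vep)\big|\leq C\big(\vep F_n(\gamma_n\vep)^{1/2}+\vep^2\big).
\]
Now \eqref{eq:qv} follows from Proposition~\ref{prop:mom} (2), Lemma~\ref{lem:cons} and $F_n(\gamma_n\vep)\to1-e^{-\vep}$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:1}]
Lemma~\ref{lem:cons} shows that (a) implies (b), and Lemma~\ref{lem:helly} shows the converse.

Assume (a) and the hypotheses in (c). By Lemma~\ref{lem:tight}, it suffices to identify a continuous subsequential limit $X$. Fix $f\in C(S)$ with $|f|\leq1$. The martingales $\mathcal M^{n,f}$ are uniformly bounded on compact time intervals, and $A_{\gamma_n\mu_n}f\to A_\mu f$ uniformly. Hence $\mathcal M^f$ is a martingale. Let $s<t$, and let $H$ be a continuous function, bounded by $1$, of the values of the process at finitely many times in $[0,s]$. Put $\vep=(t-s)/k$ with $k$ large. By orthogonality of martingale increments, the Markov property at the times $s+i\vep$, and \eqref{eq:qv}, we obtain in the limit
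\[
\Big|\E\Big[H\Big((\mathcal M^f_t)^2-(\mathcal M^f_s)^2-\vep\sum_{i=0}^{k-1}\Var_{X_{s+i\vep}}(f)\Big)\Big]\Big|\leq Ck\vep^{3/2}.
\]
Letting $k\to\infty$ identifies the quadratic variation of $\mathcal M^f$ as $\int_0^t\Var_{X_s}(f)ds$. So $X$ is the $\mu$-Fleming-Viot process, and (c) holds.

Assume (c). We first apply it with $S=\{0,1\}$, $\xi_0\equiv0$ and $\gamma_n\mu_n=\delta_1$. By duality, a site of mass $\pi^{(n)}_{\max}$ has type $1$ at time $\gamma_n$ with probability $1-e^{-1}$. On this event $\Xn(\{1\})$ has a jump of size $\pi^{(n)}_{\max}$ in $[0,1]$. Since the limit is continuous, $\pi^{(n)}_{\max}\to0$. Now take $\mu_n=0$ and i.i.d.\ Bernoulli$(y)$ initial types. Then $\Xn_0(\{1\})\to y$ in probability, so (c) applies, and $y=1/2$ gives (d). By duality, $\E^{(n)}[\Xn_t(\{1\})^k]$ is the generating function at $y$ of the number of occupied sites in (e). The Wright-Fisher diffusion and Kingman's coalescent are related by the same identity. This proves (e).

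Finally, (a) is the case $k=2$ of (e). It also follows from (d), because in that setting \eqref{eq:psd} gives $\Var\big(\Xn_t(\{1\})\big)=F_n(\gamma_nt)/4$, and the corresponding variance of the diffusion is $(1-e^{-t})/4$.
\end{proof}

Let $\tmix$ be the first time at which $\max_x\|q_t(x,\cdot)-\pi\|_{\rm TV}\leq1/(2e)$. The next corollary contains \cite[Theorem~4.1]{CC}.

\begin{cor}\label{cor:gap}
Let $\gamma_n=\E^{(n)}[M]$. If $\gap_n\gamma_n\to\infty$ or $\tmix^{(n)}/\gamma_n\to0$, then {\rm(a)--(e)} hold.
\end{cor}

\begin{proof}
We have $\alpha(t)\leq e^{-2\gap t}$. The maximal total variation distance at time $k\tmix$ is at most $e^{-k}$, so also $\alpha(k\tmix)\leq4e^{-2k}$. Thus either hypothesis gives $\alpha_n(\gamma_nt)\to0$, and Lemma~\ref{lem:helly} applies. To see that $\lambda=1$ there, it is enough to show that the variables $M/\gamma_n$, which have mean one, are uniformly integrable. Recall that $F_n(2\gamma_n)\geq1/2$, and let $n$ be large. Under the first hypothesis, \eqref{eq:Fup} gives $G_n(4k\gamma_n)\leq e^{-k/8}$. Under the second, the law of the pair at time $\gamma_n$ is within $1/4$ of $\pi^{(n)}\otimes\pi^{(n)}$ in total variation, from any starting point. So $G_n(3k\gamma_n)\leq(3/4)^k$.
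\end{proof}

\begin{rmk}
Neither hypothesis of the corollary is necessary. Consider simple random walk on the graph obtained by joining complete graphs of sizes $n$ and $\lceil\sqrt n\rceil$ by one edge. The small clique has mass of order $1/n$, and the stationary flow through the bridge has order $n^{-2}$. So with high probability two stationary walks stay in the large clique for a time $O(n)$, and there they meet at rate $(2+o(1))/n$. Hence (a) holds with $\gamma_n=n/2$. Leaving the small clique takes a time of order $n$, so $\E^{(n)}[M]$ has order $n$ and both $\tmix^{(n)}$ and $1/\gap_n$ have at least this order.
\end{rmk}

\section{Weak atomic convergence and entropy}\label{sec:atom}

We recall the setting of \cite[Section~2]{EK:AT}. Let $d$ be the metric on $S$, and let $\rho$ be the Prohorov metric on the space $\MS$ of finite measures. Put $J_\vep(\sigma,\tau)=(1-d(\sigma,\tau)/\vep)^+$ and $I_\vep(\lambda)=\langle J_\vep,\lambda^{\otimes2}\rangle$. The weak atomic topology is given by the metric
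\[
\rho_a(\lambda,\nu)=\rho(\lambda,\nu)+\sup_{0<\vep\leq1}|I_\vep(\lambda)-I_\vep(\nu)| .
\]
This metric is separable and has the same Borel sets as $\rho$. Each ranked atom size $\mathfrak a_i$ is $\rho_a$-continuous \cite[Lemma~2.5]{EK:AT}, and so is $\Div=\lim_{\vep\downarrow0}I_\vep$.

\begin{thm}\label{thm:2}
Assume {\rm(a)}. Suppose that $\gamma_n\mu_n\to\mu$ and $\Xn_0\Rightarrow X_0$ with respect to $\rho$, and let $X$ be the $\mu$-Fleming-Viot process started at $X_0$. Then $\Xn\Rightarrow X$ in $D(\R_+,(\PS,\rho_a))$ if and only if
\begin{equation}\label{eq:atomcond}
\Xn_0+\gamma_n\mu_n\Rightarrow X_0+\mu\qquad\mbox{in }(\MS,\rho_a).
\end{equation}
In this case $X$ has $\rho_a$-continuous paths, and $\Div(\Xn)\Rightarrow\Div(X)$ in $D(\R_+,\R)$.
\end{thm}

The hypothesis on $\mu_n$ in \cite[Theorem~5.1]{CC} fails already for $S=[0,1]$ and $\gamma_n\mu_n=\delta_0$, whereas \eqref{eq:atomcond} permits mutation measures with atoms at points that are not isolated.

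For the proof, put
\[
f_\vep(\sigma,\tau)=J_\vep(\sigma,\tau)\1_{\{\sigma\neq\tau\}},\qquad R_\vep(\lambda)=\langle f_\vep,\lambda^{\otimes2}\rangle=I_\vep(\lambda)-\Div(\lambda).
\]
The functional $R_\vep$ is increasing in $\lambda$, and it decreases to $0$ as $\vep\downarrow0$. It is $\rho_a$-continuous. It is also $\rho$-lower semicontinuous, because $f_\vep$ is lower semicontinuous. The following lemma is the criterion of Ethier and Kurtz \cite[(2.21)]{EK:AT} in the form that we need. All measures in it have total mass bounded by a fixed constant.

\begin{lem}\label{lem:EK}
{\rm(1)} Let $\Lambda^{(n)}\Rightarrow\Lambda$ in $D(\R_+,(\MS,\rho))$, where $\Lambda^{(n)}$ is piecewise constant and $\Lambda$ is continuous. Suppose that for all $T,\delta>0$,
\[
\lim_{\vep\downarrow0}\limsup_{n\to\infty}\P\Big(\sup_{t\leq T}R_\vep(\Lambda^{(n)}_t)>\delta\Big)=0 .
\]
Then $\Lambda$ is $\rho_a$-continuous, and the convergence holds with respect to $\rho_a$.

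{\rm(2)} If random measures $\lambda_n$ converge in distribution with respect to $\rho$, then they do so with respect to $\rho_a$ if and only if $\lim_{\vep\downarrow0}\limsup_n\E[R_\vep(\lambda_n)]=0$.
\end{lem}

\begin{proof}
For $\vep'\leq\vep$ we have $0\leq I_\vep-I_{\vep'}\leq R_\vep$. Hence
\begin{equation}\label{eq:rhoa}
\rho_a(\lambda,\nu)\leq\rho(\lambda,\nu)+\sup_{\vep\leq\vep'\leq1}|I_{\vep'}(\lambda)-I_{\vep'}(\nu)|+R_\vep(\lambda)+R_\vep(\nu).
\end{equation}
The family $\{J_{\vep'}:\vep\leq\vep'\leq1\}$ is compact in $C(S^2)$. So for fixed $\vep$ the supremum in \eqref{eq:rhoa} tends to $0$ uniformly as $\rho(\lambda,\nu)\to0$.

By Skorokhod's representation we may assume that $\sup_{t\leq T}\rho(\Lambda^{(n)}_t,\Lambda_t)\to0$ almost surely for all $T$. Lower semicontinuity and Fatou's lemma show that $\sup_{t\leq T}R_\vep(\Lambda_t)\to0$ in probability as $\vep\downarrow0$, and hence almost surely by monotonicity. Now \eqref{eq:rhoa} shows that $\Lambda$ is $\rho_a$-continuous and that $\sup_{t\leq T}\rho_a(\Lambda^{(n)}_t,\Lambda_t)\to0$ in probability. This proves (1).

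Sufficiency in (2) is the case of constant processes. Necessity holds because $R_\vep$ is bounded and $\rho_a$-continuous and decreases to $0$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:2}]
Write $\nu_n=\gamma_n\mu_n$. By Lemma~\ref{lem:EK} (2), condition \eqref{eq:atomcond} is equivalent to
\begin{equation}\label{eq:Rcond}
\lim_{\vep\downarrow0}\limsup_{n\to\infty}\E^{(n)}\big[R_\vep(\Xn_0+\nu_n)\big]=0 .
\end{equation}

For sufficiency we refine the submartingale argument of \cite[Theorem~5.1]{CC}. Changing the type at $x$ from $\tau$ to $\sigma$ changes $R_\vep(\m(\xi))$ by
\[
2\pi(x)\big\langle f_\vep(\sigma,\cdot)-f_\vep(\tau,\cdot),\m(\xi)\big\rangle-2\pi(x)^2f_\vep(\sigma,\tau).
\]
The first term contributes nothing to the voting part of the generator, since $\pi q=\pi$. Hence $L(R_\vep\circ\m)(\xi)\leq2\langle f_\vep,\mu_n\otimes\m(\xi)\rangle$. It follows that $R_\vep(\Xn_t)$ is dominated by a nonnegative submartingale whose mean at time $T$ is
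\[
\E^{(n)}\Big[R_\vep(\Xn_0)+2\int_0^T\langle f_\vep,\nu_n\otimes\Xn_s\rangle ds\Big].
\]
By Proposition~\ref{prop:mom} (1), the conditional mean of $\Xn_s$ given $\xi_0$ is at most $\Xn_0+s\nu_n$. So the last display is at most $\E^{(n)}[R_\vep(\Xn_0+T\nu_n)]$. Doob's inequality gives, for $T\geq1$,
\[
\P^{(n)}\Big(\sup_{t\leq T}R_\vep(\Xn_t)>\delta\Big)\leq\frac{T^2}{\delta}\,\E^{(n)}\big[R_\vep(\Xn_0+\nu_n)\big].
\]
By \eqref{eq:Rcond}, Theorem~\ref{thm:1} and Lemma~\ref{lem:EK} (1), we obtain the convergence of $\Xn$ and the continuity of $X$. The assertion about $\Div$ follows by the continuous mapping theorem.

For necessity, choose $t>0$ at which the one-dimensional distributions converge with respect to $\rho_a$; only countably many times are excluded. We have
\[
\kappa_{\gamma_nt}(\xi)\geq e^{-\vartheta_nt}(1\wedge t)\,(\m(\xi)+\nu_n).
\]
So Proposition~\ref{prop:mom} (3) and Lemma~\ref{lem:cons} give a constant $c>0$, independent of $\vep$, such that
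\[
\limsup_{n\to\infty}\E^{(n)}[R_\vep(\Xn_t)]\geq c\limsup_{n\to\infty}\E^{(n)}\big[R_\vep(\Xn_0+\nu_n)\big].
\]
The left side tends to $0$ with $\vep$ by Lemma~\ref{lem:EK} (2), which proves \eqref{eq:Rcond}.
\end{proof}

In the rest of this section there is no mutation and the initial types are distinct. The atom sizes do not depend on the names of the types. We therefore take $S=[0,1]$, order $E_n$ arbitrarily, and set $\xi_0(x)=\pi^{(n)}\{y:y\leq x\}$. Under (a), $\Xn_0$ converges weakly to Lebesgue measure, and
\[
\limsup_nR_\vep(\Xn_0)\leq\limsup_nI_\vep(\Xn_0)\leq2\vep .
\]
Thus Theorem~\ref{thm:2} applies, and its limit $X$ is the Fleming-Viot process without mutation started at Lebesgue measure. In particular, (a) alone gives convergence of the diversity processes.

We use one known fact about $X$ \cite{EG}. For $t>0$, the measure $X_t$ is supported by a finite set $\Sigma_t$, whose size is distributed as the number of blocks of Kingman's coalescent at time $t$ and so has finite mean. Almost surely $\Sigma_t$ supports $X_s$ for all $s\geq t$, because $\langle d(\cdot,\Sigma_t),X_s\rangle$, $s\geq t$, is a nonnegative martingale started at $0$.

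\begin{thm}\label{thm:3}
Assume {\rm(a)}, that there is no mutation, and that the initial types are distinct. Then $\Ent(X_s)$ is continuous in $s>0$, and the following are equivalent.
\begin{enumerate}
\item[\rm(i)] For every $t>0$, the random variables $\log Z^{(n)}_{\gamma_nt}$, $n\geq1$, are uniformly integrable.
\item[\rm(ii)] For every $t>0$, $(\Ent(\Xn_s);s\geq t)\Rightarrow(\Ent(X_s);s\geq t)$ in $D([t,\infty),\R)$.
\item[\rm(iii)] For every $t>0$, $\Ent(\Xn_t)\Rightarrow\Ent(X_t)$.
\item[\rm(iv)] For every $t>0$, $\E^{(n)}[\Ent(\Xn_t)]\to\E[\Ent(X_t)]$.
\end{enumerate}
\end{thm}

\begin{proof}
For $\lambda\in\PS$ put
\[
B_k(\lambda)=k+\sum_{j=2}^k(-1)^{j-1}\binom kj\sum_i\mathfrak a_i(\lambda)^j .
\]
Since $\mathfrak a_i\leq1/i$, this function is bounded and $\rho_a$-continuous. If $\lambda$ is purely atomic, then $B_k(\lambda)=\sum_i[1-(1-\mathfrak a_i(\lambda))^k]$. The identity
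\[
\varphi(a):=a-a\log a=\sum_{k\geq2}\frac{1-(1-a)^k}{k(k-1)},\qquad0\leq a\leq1,
\]
shows that for purely atomic $\lambda$ and every integer $L\geq1$,
\[
1+\Ent(\lambda)=H_L(\lambda)+T_L(\lambda),\qquad H_L=\sum_{k=2}^L\frac{B_k}{k(k-1)},\quad T_L=\sum_{k>L}\frac{B_k}{k(k-1)} .
\]
By Theorem~\ref{thm:2}, $H_L(X)$ is continuous and $H_L(\Xn)\Rightarrow H_L(X)$. Also
\begin{equation}\label{eq:limtail}
\sup_{s\geq t}T_L(X_s)\leq\#\Sigma_t/L .
\end{equation}
This proves the continuity of $\Ent(X_s)$ for $s>0$. It also shows that (iv) is equivalent to
\begin{equation}\label{eq:tail}
\lim_{L\to\infty}\limsup_{n\to\infty}\E^{(n)}[T_L(\Xn_t)]=0\qquad\mbox{for every }t>0 .
\end{equation}

We show next that \eqref{eq:tail} is equivalent to (i). Write $Z=Z^{(n)}_{\gamma_nt}$ and $\ell_L(z)=\sum_{m\geq L}(1-z)^m/m$. Note that $\E^{(n)}[B_k(\Xn_t)]=\beta_k(\gamma_nt)$. Apply Proposition~\ref{prop:types} (1) with $m=\lceil\sqrt k\rceil$. For $m\geq2$, the sum of $1/(k-1)$ over those $k$ with $\lceil\sqrt k\rceil=m$ is at most $6/m$. Therefore
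\begin{equation}\label{eq:sandwich}
\E^{(n)}[\ell_L(Z)]\leq\E^{(n)}[T_L(\Xn_t)]\leq\frac{C}{\sqrt L}+6\,\E^{(n)}\big[\ell_{\lceil\sqrt L\rceil}(Z)\big].
\end{equation}
So \eqref{eq:tail} is equivalent to $\lim_L\limsup_n\E^{(n)}[\ell_L(Z)]=0$. This in turn is equivalent to uniform integrability of $\log Z$. Indeed,
\[
\ell_L(z)\leq\log(1/z)\leq\ell_L(z)+1+\log L,
\]
the functions $\ell_L$ tend to $0$ uniformly on compact subsets of $(0,1]$, and $Z\geq\min_x\pi^{(n)}(x)>0$ for each $n$.

Suppose that \eqref{eq:tail} holds. The process $T_L(\Xn)$ is a sum of concave functions of the martingales $a_z$, and so is a nonnegative supermartingale. Hence
\[
\P^{(n)}\Big(\sup_{s\geq t}T_L(\Xn_s)>\delta\Big)\leq\delta^{-1}\E^{(n)}[T_L(\Xn_t)].
\]
Together with \eqref{eq:limtail} and the convergence of $H_L(\Xn)$, this proves (ii). Clearly (ii) implies (iii).

Finally, assume (iii) and put $V_n=1+\Ent(\Xn_t)$. The function $\varphi$ is increasing from $[0,1]$ to itself, so $\Var(V_n)\leq\E^{(n)}[V_n]$ by Proposition~\ref{prop:types} (2). If the means were unbounded, Chebyshev's inequality would contradict the tightness of $(V_n)$. Hence $(V_n)$ is bounded in $L^2$, and (iv) follows.
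\end{proof}

\begin{cor}\label{cor:ent}
Let $\gamma_n=\E^{(n)}[M]$ and $N_n\to\infty$. If $\gap_n\gamma_n/(\log\log N_n)^2\to\infty$, then {\rm(a)} and {\rm(i)--(iv)} hold.
\end{cor}

\begin{proof}
Corollary~\ref{cor:gap} gives (a). Measure time in units of $\gamma_n$ and put $\theta=1/(\gap_n\gamma_n)$. Since $Z_t$ increases with $t$, it suffices to prove (i) for $t\leq1$. Let $n$ be large and $\theta\leq\delta\leq t/2$. By \eqref{eq:Flow}, the Paley-Zygmund inequality and Proposition~\ref{prop:three},
\[
\P(Z_\delta\geq\delta/16)\geq\P\big(Z_\delta\geq F(\delta)/2\big)\geq\frac{F(\delta)^2}{4\E[Z_\delta^2]}\geq c\sqrt\delta .
\]
We have $Z_t\geq Z_I$ for every $I\subset[0,t]$. So Lemma~\ref{lem:window} with $k=\lfloor t/(2\delta)\rfloor$ yields
\[
\P(Z_t<\delta/16)\leq\exp\big(-ct/\sqrt\delta\big).
\]
Hence the variables $\1_{\{Z_t\geq\theta/16\}}\log Z_t$ are uniformly integrable. The event $\mathcal A=\{Z_t<\theta/16\}$ has probability $p\leq\exp(-ct/\sqrt\theta)$. Since $Z_t\geq\pi(W_0)$ and $\E[1/\pi(W_0)]=N_n$, Jensen's inequality gives
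\[
\E[\log(1/Z_t);\mathcal A]\leq p\log(N_n/p).
\]
This tends to $0$ because $\sqrt\theta\log\log N_n\to0$.
\end{proof}

The following example shows that the corollary is sharp, and that it applies in cases where \cite[Theorem~5.2]{CC} does not. Its mechanism, in which most meetings take place in a small part of the space, is the one behind the lower bound in \cite[Theorem~1.2]{KMS}.

\begin{eg}\label{eg:hub}
Let $p\downarrow0$ and $K\geq p^{-2}$. On $E=\{0,1,\dots,K\}$ put $\pi(0)=p$, $\pi(x)=(1-p)/K$ for $x\geq1$, and $q(x,y)=\pi(y)$. This kernel is reversible, $\gap=1$, and $p^2\leq\pid\leq2p^2$. Counting entrances of $(W,W')$ into the diagonal gives $\pid\leq F(s)\leq(1+2s)\pid$. So by \eqref{eq:Flow} and \eqref{eq:Fup}, $\gamma=\E[M]$ satisfies $cp^{-2}\leq\gamma\leq10p^{-2}$ for small $p$, and (a) holds.

Let $\mathcal A$ be the event that $W$ avoids $0$ during $[0,\gamma t]$. Then
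\[
\P(\mathcal A)=(1-p)e^{-p\gamma t}\geq\tfrac12e^{-10t/p},\qquad\E[Z_{\gamma t}\mid\mathcal A]\leq\frac{1+2\gamma t}{K}.
\]
The second bound holds because a first meeting occurs at time $0$ or at an update of one of the chains, and given $\mathcal A$ each such occasion produces a meeting with probability at most $1/K$.

(1) Fix $b>0$ and take $K=\lceil\exp(e^{b/p})\rceil$. Then $\gap\gamma/(\log\log N)^2$ has order $b^{-2}$, which is as large as we please. By \eqref{eq:sandwich} with $L=1$ and Jensen's inequality,
\[
1+\E[\Ent(\m(\xi_{\gamma t}))]\geq\E[\log(1/Z_{\gamma t})]\geq\P(\mathcal A)\log\frac{K}{1+2\gamma t}\to\infty\qquad\mbox{for }t<b/10 .
\]
So (i)--(iv) fail, and no constant lower bound on the ratio in Corollary~\ref{cor:ent} is sufficient.

(2) Take $K=\lceil\exp(p^{-2})\rceil$. Then Corollary~\ref{cor:ent} applies, and the entropy processes converge. On the other hand, for $k=\lfloor K/(2+4\gamma t)\rfloor$, Proposition~\ref{prop:types} (1) gives
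\[
\beta_k(\gamma t)\geq k\,\P(\mathcal A)\big(1-k\,\E[Z_{\gamma t}\mid\mathcal A]\big)\geq k\,\P(\mathcal A)/2\to\infty .
\]
By Proposition~\ref{prop:types} (2) with $\varphi=\1_{(0,1]}$, the number of types at time $\gamma t$ tends to infinity in probability for every $t>0$. Thus the coalescing chains do not come down from infinity on the time scale $\gamma$.
\end{eg}

\section{Duality}\label{sec:dual}

\subsection{Coalescing chains}

We use the standard graphical representation; see \cite[Section~6]{CC}. Arrows from $x$ to $y$ appear at rate $q(x,y)$. If $\vartheta>0$, mutation marks appear at each site at rate $\vartheta$, with independent types of law $\mu/\vartheta$. Following the arrows backward from time $t$ produces a system of coalescing $q$-chains. The type $\xi_t(x)$ is that of the first mark on the backward path from $x$. If there is no such mark, it is the initial type at the end of the path.

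Finitely many coalescing chains can be built from independent ones $W^1,\dots,W^k$, as in \cite[Section~3.2]{O:CT}. Put $\widehat W^1=W^1$. For $j\geq2$, let $\widehat W^j$ follow $W^j$ until it first meets one of $\widehat W^1,\dots,\widehat W^{j-1}$, and follow that chain afterwards. Any subfamily of the $\widehat W^j$ is again a system of coalescing chains. Below, the $W^j$ are stationary, and $M_{ij}$ is the first meeting time of $W^i$ and $W^j$.

\subsection{Proof of Proposition~\ref{prop:three}}

Let $P_k=\P(\widehat W^1_t=\cdots=\widehat W^k_t)$. By duality $P_k=\E\sum_za_z(t)^k$. So $P_2=F(t)$, and $P_3^2\leq P_2P_4$ by the Cauchy-Schwarz inequality.

Conditioning on $W^1$ shows that $\E[Z_t^2]=\P(M_{12}\leq t,M_{13}\leq t)$. On this event $\widehat W^2_t=\widehat W^1_t$, and $\widehat W^3$ joins $\widehat W^1$ or $\widehat W^2$ no later than time $M_{13}$. Hence $\E[Z_t^2]\leq P_3$.

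It remains to show that $P_4\leq6F(t)^2$. Let $\tau$ be the minimum of the six times $M_{ij}$, $1\leq i<j\leq4$. The independent and coalescing systems agree up to $\tau$. If all four chains have coalesced by time $t$, then some pair $\{i,j\}$ has $M_{ij}=\tau\leq t$, and the complementary pair $\{k,l\}$ has $\widehat W^k_t=\widehat W^l_t$. For a given pair, the strong Markov property at $\tau$, applied to each of the two systems, shows that this has probability
\[
\E\big[u_{t-\tau}(W^k_\tau,W^l_\tau);M_{ij}=\tau\leq t\big]\leq\P(M_{ij}\leq t,M_{kl}\leq t)=F(t)^2 .
\]
Summing over the six pairs completes the proof.\qed

\subsection{Proof of Proposition~\ref{prop:mom}}

Put independent Poisson processes of mutation marks on $W$ and $W'$. Let $\sigma$ be the type of the first mark of $W$ in $[0,t]$, or $\xi(W_t)$ if there is none. Define $\sigma'$ from $W'$ in the same way. Define $\widehat\sigma'$ from the marked path that follows $W'$ until time $M$ and $W$ afterwards. By duality $(\sigma,\widehat\sigma')$ has law $\E_\xi[\m(\xi_t)^{\otimes2}]$. Moreover $\widehat\sigma'=\sigma'$ on $\{M>t\}$.

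Given the two paths, $\sigma$ and $\sigma'$ are independent with laws $\kappa^{W_t}$ and $\kappa^{W'_t}$, where
\[
\kappa^x=e^{-\vartheta t}\delta_{\xi(x)}+\Big(\int_0^te^{-\vartheta s}ds\Big)\mu .
\]
Since $\sum_x\pi(x)\kappa^x=\kappa_t(\xi)$, part (1) follows. For (3), we discard the event $\{M\leq t\}$ and use \eqref{eq:rev}:
\[
\E_\xi\langle f,\m(\xi_t)^{\otimes2}\rangle\geq\sum_{x,y}\pi(x)\pi(y)\big(1-\check u_t(x,y)\big)\langle f,\kappa^x\otimes\kappa^y\rangle .
\]
Replacing $\check u_t$ by $F(t)$ changes the sum by at most $\|\check u_t-F(t)\|_1$.

For (2), the independence of $\sigma$ and $\sigma'$ gives
\[
\Var_\xi\langle f,\m(\xi_t)\rangle=\E\big[f(\sigma)\big(f(\widehat\sigma')-f(\sigma')\big);M\leq t\big]\leq2F(t).
\]
Given the paths, the probability that either carries a mark in $[0,t]$ is at most $2\vartheta t$. If neither does and $M\leq t$, the integrand equals $h(W_t)(h(W_t)-h(W'_t))$, where $h=f\circ\xi$. By \eqref{eq:rev}, the variance is therefore within $8\vartheta tF(t)$ of
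\[
\sum_{x,y}\pi(x)\pi(y)\,h(x)\big(h(x)-h(y)\big)\,\check u_t(x,y).
\]
Replacing $\check u_t$ by $F(t)$ turns this sum into $F(t)\Var_{\m(\xi)}(f)$, with an error of at most $2\|\check u_t-F(t)\|_1$.\qed

\subsection{Proof of Proposition~\ref{prop:types}}

(1) By duality, $\beta_k(t)$ is the expected number of distinct points among $\widehat W^1_t,\dots,\widehat W^k_t$. If $W^j$ meets none of the other $k-1$ independent chains in $[0,t]$, then $\widehat W^j$ is alone at time $t$. This event has probability $\E[(1-Z_t)^{k-1}]$, which gives the lower bound.

The upper bound uses the comparison with a system in which some chains cannot be killed, due to Oliveira \cite{O:CT} and used also in \cite{KMS}. We give a proof of the case needed. Let $n_s(A)$ be the expected number of sites occupied at time $s$ by coalescing chains started from the set $A$. It is nondecreasing in $A$. Run $W^1,\dots,W^k$, and delete each $W^j$ with $j>m$ when it first meets one of $W^1,\dots,W^m$. Let $A_s$ be the set of sites occupied by undeleted chains at time $s$. A deletion does not change this set.

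Compare the evolution of $A_s$ with that of the coalescing system. A site $x\in A$ that holds one chain causes the transition $A\to(A\setminus\{x\})\cup\{y\}$ at rate $q(x,y)$, as in the coalescing system. A site that holds several chains causes the transition $A\to A\cup\{y\}$ instead, at a higher rate. Since
\[
n_s(A\cup\{y\})-n_s(A)\geq\max\big\{0,\ n_s\big((A\setminus\{x\})\cup\{y\}\big)-n_s(A)\big\},
\]
the backward equation for $n_s$ shows that $n_{t-s}(A_s)$, $0\leq s\leq t$, is a submartingale. Therefore
\[
\beta_k(t)=\E[n_t(A_0)]\leq\E[\#A_t]\leq m+(k-m)\,\E[(1-Z_t)^m].
\]

(2) This is a variant of Arratia's negative correlation inequality \cite[Lemma~1]{Ar}. For $z\in E$, the set $A^z_s=\{x:\xi_s(x)=\xi_0(z)\}$ evolves as a two-type voter model. Let $h_s(A)$ be the expectation of $\varphi$ of the $\pi$-mass of such a model after time $t-s$, when it starts from $A$. By the graphical representation, $h_s$ is nondecreasing in $A$. The process $K^z_s=h_s(A^z_s)$, $0\leq s\leq t$, is a bounded martingale of finite variation with $K^z_t=\varphi(a_z(t))$.

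Let $z\neq z'$. An update that changes both $A^z$ and $A^{z'}$ moves one site from one of these sets to the other. So simultaneous jumps of $K^z$ and $K^{z'}$ have nonpositive product, and
\[
\operatorname{Cov}(K^z_t,K^{z'}_t)=\E\sum_{s\leq t}\Delta K^z_s\,\Delta K^{z'}_s\leq0 .
\]
Hence $\Var(V)\leq\sum_z\E[\varphi(a_z(t))^2]\leq\E[V]$.\qed

\end{document}
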